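# Vertex Cover Reconfiguration without Crowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertex Cover Reconfiguration (VCR) asks whether one vertex cover of a graph can be turned into another by at most $\ell$ single-vertex changes, passing only through vertex covers of size at most $k$. Mouawad, Nishimura, Raman and Siebertz proved that VCR parameterized by $\ell$ is W[1]-hard on bipartite graphs. We give a short proof of this theorem. The instance is the incidence graph of a Clique instance together with a disjoint biclique, and the clique is read off a single cover in the sequence. No intermediate problem, matching or normal form for sequences is needed. We also give short proofs of their results on trees, cactus graphs, four-regular graphs and graphs of bounded degree.

## 1 Introduction

In a reconfiguration problem, the feasible solutions of an instance are the nodes of a graph, and two nodes are adjacent if they differ by an elementary change. One asks whether two given solutions are joined by a path, or by a short one. For vertex covers, the first question is PSPACE-complete in general [7] and NP-complete on bipartite graphs [10]. The second is W[1]-hard when parameterized by the length $\ell$ of the path [12]. Mouawad, Nishimura, Raman and Siebertz [11] showed that this hardness persists on bipartite graphs, where a minimum vertex cover can be found in polynomial time.

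Their proof consists of two reductions. The first goes from Clique to a constrained crown problem, attaching a matching to the incidence graph. The second goes from crowns to VCR, and recovers a crown from a sequence by repeated use of Hall's theorem. The simplest earlier proof we know of is due to Gomes et al. [6, Theorem 29], who reduce directly from Clique in the token jumping model. They retain the matching, and they first argue that its tokens may be assumed never to leave their edges. Agrawal, Hait and Mouawad [1] use a related construction, also with a matching, for 2-degenerate graphs.

In Section 3, we remove both the matching and the normalization of sequences. Spare capacity pays for the vertices of the clique, so the matching is unnecessary. For the converse, we take an arbitrary sequence and look at a cover that contains the whole biclique. The capacity bound shows that this cover selects at least as many vertices and edges as the desired clique has. The length bound shows that it selects no more.

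The remaining ingredients are known. The biclique as an obstacle comes from [12]. The six-phase sequence and the combination of a capacity count with a length count come from [11]. The comparison of edges with vertices in an incidence graph is standard, and appears in nearly the same form in the work of Gaspers et al. [5] on Hall sets.

The later sections are independent of Section 3 and revisit the other results of [11].

- In Section 4, we replace the edge counting for cactus graphs by a look at one end block. Related results were obtained in [8, 9].
- In Section 5.1, we replace the necklace gadget for four-regular graphs by a toroidal grid. Our analysis of the grid uses the row-and-column method of Nardi, Zocca and Borst [13] for the hard-core model.
- In Section 5.2, we keep the random separation step [2] of the bounded-degree algorithm, but finish with a small table instead of isomorphism classes.

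We do not revisit the extension to nowhere dense classes, which is already a direct application of first-order model checking.

## 2 Preliminaries

Graphs are finite and simple, and *cover* means vertex cover. A *reconfiguration sequence* is a sequence of covers, each obtained from the previous one by adding or removing one vertex. That vertex is said to be *touched*. The *length* of the sequence is its number of steps, and the sequence has *capacity* $k$ if all its covers have size at most $k$.

An instance $(G,S,T,k,\ell)$ of VCR consists of a graph $G$, positive integers $k$ and $\ell$, and covers $S$ and $T$ of size at most $k$. It asks for a sequence from $S$ to $T$ of capacity $k$ and length at most $\ell$.

Two facts are immediate. A vertex can be removed from a cover exactly when all its neighbours are in the cover. A sequence from $S$ to $T$ that passes through $M$ has length at least $|S\triangle M|+|M\triangle T|$.

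We use two published hardness results. Deciding whether a graph has a clique on $q$ vertices is W[1]-hard parameterized by $q$ [3]. Independent Set, and hence Vertex Cover, is NP-hard on four-regular graphs [4]. The latter is needed only in Section 5.1.

## 3 Hardness on Bipartite Graphs

**Theorem 1.** *VCR parameterized by $\ell$ is W[1]-hard on bipartite graphs.*

*Proof.* Let $(G,q)$ be an instance of Clique with $G=(V,E)$. We may assume $q\ge4$. Put $p=\binom q2$, and take two new disjoint sets $A$ and $B$ of size $p$. On $V\cup E\cup A\cup B$, form a graph $H$ by joining each $e\in E$ to its two endpoints and each vertex of $A$ to all of $B$. Then $H$ is bipartite, with sides $E\cup A$ and $V\cup B$. Set

$$S=E\cup A,\qquad T=E\cup B,\qquad k=|E|+p+q,\qquad \ell=2q+4p.$$

Both $S$ and $T$ are covers of $H$ of size $k-q$, and $\ell$ depends only on $q$. We show that $G$ has a $q$-clique if and only if $(H,S,T,k,\ell)$ is a yes-instance.

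Suppose that $G$ has a $q$-clique with vertex set $X$ and edge set $F$. Starting from $S$, and moving one vertex at a time,

$$\text{add }X,\quad\text{remove }F,\quad\text{add }B,\quad\text{remove }A,\quad\text{add }F,\quad\text{remove }X.$$

Each vertex is removed while all its neighbours are present. The sizes after the six phases are $k,\ k-p,\ k,\ k-p,\ k,\ k-q$, and we reach $T$ in $\ell$ steps.

Conversely, take any sequence from $S$ to $T$ of capacity $k$ and length at most $\ell$. Let $M$ be the cover just before the first removal of a vertex of $A$, so that $A\cup B\subseteq M$. Put $X=M\cap V$ and $F=E\setminus M$, with sizes $x$ and $f$. As $M$ is a cover, every edge in $F$ has both endpoints in $X$, and so $f\le\binom x2$. The capacity gives $|M|=x+|E|-f+2p\le k$, that is,

$$f-x\ \ge\ p-q. \tag{1}$$

The length gives $|S\triangle M|+|M\triangle T|=2(x+f+p)\le\ell$, that is,

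$$f+x\ \le\ p+q. \tag{2}$$

From (1) and $f\le\binom x2$ we get $x(x-3)\ge q(q-3)>0$. Hence $x\ge q$, and then $f\ge p$ by (1). Now (2) forces $x=q$ and $f=\binom q2$, so $X$ is a $q$-clique of $G$. ∎

## 4 Polynomial-Time Algorithms

A *cactus* is a graph in which each edge lies on at most one cycle; we do not require it to be connected. Each block of a cactus is a vertex, an edge or a cycle.

**Lemma 2.** *Let $S$ and $T$ be covers of $G$, and let $D=G[S\triangle T]$. Suppose that $D$ is a forest and $|S|,|T|\le k-1$, or that $D$ is a cactus and $|S|,|T|\le k-2$. Then there is a sequence from $S$ to $T$ of capacity $k$ and length $|S\triangle T|$.*

*Proof.* We use induction on $|S\triangle T|$, the case $S=T$ being trivial. The graph $D$ is bipartite with sides $S\setminus T$ and $T\setminus S$. A vertex of $S\setminus T$ has all its neighbours in $T$, so it can be removed once its neighbours in $D$ have been added.

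Suppose that $D$ has a vertex $v$ of degree at most one. By symmetry, let $v\in S\setminus T$. Add its neighbour in $D$, if it has one, and remove $v$. The size never exceeds $|S|+1$.

Otherwise $D$ is not a forest, and an end block of $D$ is a cycle $t_1s_1\cdots t_js_j$ with all $s_i\in S\setminus T$ and all $t_i\in T\setminus S$. At most one vertex of this cycle has further neighbours in $D$. By symmetry, we may assume that no $s_i$ does. Add $t_1$. For $i=1,\dots,j-1$, add $t_{i+1}$ and remove $s_i$. Finally, remove $s_j$. The size never exceeds $|S|+2$.

In both cases we reach a cover $S'$ with $|S'|\le|S|$, and every step reduces the symmetric difference with $T$. The induction hypothesis applies to $S'$ and $T$. ∎

**Theorem 3.** *VCR is solvable in polynomial time on graphs without even cycles, including trees, and on cactus graphs when $|S|,|T|\le k-2$.*

*Proof.* For cactus graphs, the shortest length is $|S\triangle T|$ by Lemma 2. Now let $G$ have no even cycle, and let $S\ne T$. The symmetric difference of any two covers induces a bipartite graph, which must be a forest.

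If $|S|=k$, the first step is a removal, and we let $S'$ range over its possible results. Otherwise put $S'=S$. Define $T'$ from $T$ in the same way. By Lemma 2, the shortest length is the minimum of $|S\triangle S'|+|S'\triangle T'|+|T'\triangle T|$ over these polynomially many pairs. If there is no pair, there is no sequence. ∎

## 5 Graphs of Bounded Degree

### 5.1 NP-Hardness on Four-Regular Graphs

We need a four-regular substitute for the biclique. For even $r\ge4$, let $W_r$ be the toroidal grid on $\mathbb Z_r\times\mathbb Z_{r+2}$, in which $(i,j)$ is adjacent to $(i\pm1,j)$ and $(i,j\pm1)$. Its $r$ rows and $r+2$ columns are even cycles. Let $A$ and $B$ consist of the vertices with $i+j$ even and odd, respectively. Both are covers of size $h=r(r+2)/2$.

**Lemma 4.** *In $W_r$ there is a sequence from $A$ to $B$ of length $2h$ and capacity $h+r+1$. No sequence from $A$ to $B$ has capacity $h+r$.*

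*Proof.* Add the $r$ vertices of $B$ in columns $0$ and $1$. For $j=1,\dots,r$, and for each $(i,j)\in A$ in turn, add $(i,j+1)$ and remove $(i,j)$. The other three neighbours of $(i,j)$ lie in columns $j-1$ and $j$, and were added earlier. Finally, remove the vertices of $A$ in columns $0$ and $r+1$. Each vertex is touched once, and the size never exceeds $h+r+1$.

For the second claim, note that a cover $M$ contains at least half of each row and each column. Call a row or column *tight* if $M$ contains exactly half of it. In that case $M$ agrees on it with $A$ or with $B$. If $|M|\le h+r$, some column is tight. If $|M|<h+r$, some row is tight. This row crosses every column, so $M$ then agrees with the same one of $A$ and $B$ on all its tight columns.

Let $M\subset M'$ be consecutive covers, in either order, of a sequence of capacity $h+r$. Then $M'$ has a tight column, $M$ coincides with $M'$ on every such column, and $|M|<h+r$. It follows that $M$ agrees with $A$ on some column if and only if $M'$ does. This property holds for $A$ and fails for $B$, so the sequence cannot join them. ∎

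**Theorem 5.** *VCR is NP-hard on four-regular graphs.*

*Proof.* Let $(G,\kappa)$ be an instance of Vertex Cover, where $G$ is four-regular with $n$ vertices. Take the disjoint union of $G$ and $W_r$ with $r=2n$, and set

$$S=V(G)\cup A,\qquad T=V(G)\cup B,\qquad k=\kappa+h+r+1,\qquad \ell=2n+2h.$$

Then $|S|=|T|\le k$. If $G$ has a cover $C$ of size at most $\kappa$, remove $V(G)\setminus C$, apply the sequence of Lemma 4, and restore $V(G)\setminus C$.

Conversely, by Lemma 4, every sequence from $S$ to $T$ contains a cover with at least $h+r+1$ vertices in $W_r$. If the sequence has capacity $k$, the rest of that cover is a cover of $G$ of size at most $\kappa$. ∎

### 5.2 FPT Algorithm

**Theorem 6.** *On $n$-vertex graphs of maximum degree $d$, VCR has a randomized algorithm running in time $2^{d\ell+O(\ell\log\ell)}n^{O(1)}$. It rejects every no-instance and accepts each yes-instance with probability at least $1/2$.*

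*Proof.* Colour each vertex red or blue, independently and uniformly. Let $C_1,\dots,C_m$ be the components of the red subgraph that have at most $\ell$ vertices. Fix a solution, if one exists. With probability at least $2^{-(d+1)\ell}$, its touched vertices are red and their untouched neighbours are blue, in which case it touches only vertices of the $C_i$. It therefore suffices to search for a solution of this kind, and to repeat the experiment $2^{(d+1)\ell}$ times. We discard the colouring unless the $C_i$ together contain $S\triangle T$.

A *timetable* for $C_i$ assigns to each of $\ell$ steps either one vertex of $C_i$ to be touched, or nothing. When carried out alone from $S$, it must maintain a cover and end in agreement with $T$ on $C_i$. Its *profile* is the vector in $\{-1,0,1\}^\ell$ recording the changes in size. We can list all timetables for $C_i$ by testing at most $(\ell+1)^\ell$ assignments.

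No edge joins two of the $C_i$. Hence a solution of the desired kind exists exactly when we can choose one timetable for each $C_i$ so that the profiles have disjoint supports and their sum has all prefix sums at most $k-|S|$. For $i=1,\dots,m$, compute the set of sums of profiles with disjoint supports, one for each of $C_1,\dots,C_i$. Each set has at most $3^\ell$ elements and is obtained from the previous one, starting from $\{0\}$. Accept if some vector in the last set satisfies the prefix condition. ∎

## 6 Conclusions

Both hardness proofs use a component that can be reconfigured only by passing through a large cover. At that moment, the rest of the cover solves the original instance. A biclique serves this purpose for bipartite graphs, and a toroidal grid serves it for four-regular graphs. Our argument for cactus graphs needs two units of spare capacity, as does that of [11], and does not settle the question raised there about covers of size $k-1$ or $k$.

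## References

1. A. Agrawal, S. Hait and A. E. Mouawad. On finding short reconfiguration sequences between independent sets. arXiv:2209.05145, 2022.
2. L. Cai, S. M. Chan and S. O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. *IWPEC 2006*, 239–250.
3. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141:109–131, 1995.
4. H. Fleischner, G. Sabidussi and V. I. Sarvanov. Maximum independent sets in 3- and 4-regular Hamiltonian graphs. *Discrete Math.* 310:2742–2749, 2010.
5. S. Gaspers, E. J. Kim, S. Ordyniak, S. Saurabh and S. Szeider. Don't be strict in local search! *AAAI 2012*. arXiv:1208.1688.
6. G. C. M. Gomes, C. Legrand-Duchesne, R. Mahmoud, A. E. Mouawad, Y. Okamoto, V. F. dos Santos and T. C. van der Zanden. Minimum separator reconfiguration. arXiv:2307.07782, 2023, Appendix A.
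7. T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara and Y. Uno. On the complexity of reconfiguration problems. *Theoret. Comput. Sci.* 412:1054–1065, 2011.
8. T. Ito, H. Nooka and X. Zhou. Reconfiguration of vertex covers in a graph. *IEICE Trans.* 99-D(3):598–606, 2016.
9. M. Kamiński, P. Medvedev and M. Milanič. Complexity of independent set reconfigurability problems. *Theoret. Comput. Sci.* 439:9–15, 2012.
10. D. Lokshtanov and A. E. Mouawad. The complexity of independent set reconfiguration on bipartite graphs. *ACM Trans. Algorithms* 15(1), 2019.
11. A. E. Mouawad, N. Nishimura, V. Raman and S. Siebertz. Vertex cover reconfiguration and beyond. *Algorithms* 11(2):20, 2018. arXiv:1402.4926.
12. A. E. Mouawad, N. Nishimura, V. Raman, N. Simjour and A. Suzuki. On the parameterized complexity of reconfiguration problems. *Algorithmica* 78(1):274–297, 2017.
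13. F. R. Nardi, A. Zocca and S. C. Borst. Hitting times asymptotics for hard-core interactions on grids. arXiv:1503.06757, 2015.
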